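# A short proof of the model structure on differential graded $\mathcal D$-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Brino, Pištalo and Poncin proved that non-negatively graded commutative dg $\mathcal D$-algebras form a finitely generated model category. They identified the cofibrations as the retracts of relative Sullivan algebras and constructed functorial Koszul–Tate resolutions. We prove these results from one recursion and one polynomial path space. The proof uses no transfer theorem, small object argument, transfinite induction or flatness, and it does not compute the homology of a free extension.

## 1. The theorem and earlier proofs

Let $X$ be a smooth affine variety over an algebraically closed field of characteristic zero. Let $\mathcal O$ and $\mathcal D$ be its rings of functions and of differential operators.

A *graded $\mathcal D$-algebra* is a non-negatively graded, graded-commutative, unital $\mathcal O$-algebra whose $\mathcal O$-action is extended to a left $\mathcal D$-action in each degree, with vector fields acting as derivations. An *algebra* will mean a graded $\mathcal D$-algebra with a $\mathcal D$-linear derivation $d$ of degree $-1$ such that $d^2=0$. The zero algebra is allowed. We write $\mathsf A$ for the category of algebras.

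Taking global sections is an equivalence from $\mathcal O_X$-quasi-coherent $\mathcal D_X$-modules to $\mathcal D$-modules [HTT, Prop. 1.4.4]. Since $X$ is affine, it carries $\otimes_{\mathcal O_X}$ to $\otimes_{\mathcal O}$. So $\mathsf A$ is equivalent to the corresponding category of quasi-coherent sheaves of algebras.

Call a morphism

- a *weak equivalence* if it is a quasi-isomorphism;
- a *fibration* if it is surjective in positive degrees;
- a *cofibration* if it has the left lifting property against all trivial fibrations.

As usual, "trivial" means "also a weak equivalence". Relative Sullivan algebras and the sets $I$, $J$ are recalled in §2.

**Theorem** ([BPP, §§7.6, 8.2, 9, 10])**.**

**(a)** *These classes make $\mathsf A$ a finitely generated model category in the sense of* [Hov]*, with generating cofibrations $I$ and generating trivial cofibrations $J$.*

**(b)** *The cofibrations are exactly the retracts of relative Sullivan algebras.*

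**(c)** *Every morphism $f\colon A\to B$ has two explicit functorial factorizations whose first maps are relative Sullivan algebras. One is a cofibration followed by a trivial fibration, and gives a cofibrant replacement of $B$ in $A\downarrow\mathsf A$. The other is a trivial cofibration followed by a fibration.*

The proof is in §§3–4. Our factorizations differ from those of [BPP], so in §5 we also deduce (c) for their particular formulas.

### Earlier proofs

The proof in [BPP] transfers a model structure from complexes of $\mathcal D$-modules. Its main step is the following.

> $(\ast)$ Freely adjoining pairs of variables $x,dx$ to an algebra does not change its homology.

This is proved by averaging over symmetric groups, the flatness of $\mathcal D$ over $\mathcal O$, and the Künneth theorem. Part (b) then takes a transfinite induction, and part (c) a further construction.

General existence theorems, such as [Lur, Prop. 4.5.4.6], give model structures of this kind, but they contain the difficulty. The shortest direct proofs I know follow Quillen and Bousfield–Gugenheim [BG]. They are Hinich's, for unbounded algebras over operads [Hin, §§2.2, 4], and Lepri and Manetti's, for the case where $X$ is a point [LM, §§2–4]. The latter follows ideas of Jardine. Both can be adapted to $\mathsf A$, for instance by proving $(\ast)$ with the Euler derivation, so they are the appropriate benchmark.

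Both prove $(\ast)$ and use it for one factorization. For the other they adjoin three kinds of variables: pairs $x,dx$ for surjectivity, cycles for surjectivity on homology, and variables that kill cycles for injectivity on homology. Hinich, like [BPP], returns to each degree infinitely often. Lepri and Manetti work degree by degree, carrying two inductive hypotheses on cycles and homology. They choose generators along the way, so their factorization is not functorial.

### What is new

The contribution is a proof that removes the following parts of those arguments.

1. **Statement $(\ast)$ is not needed.** We use only that one fixed complex of rational vector spaces, with basis $t^k,d(t^k)$ for $k\ge1$, is contractible. Statement $(\ast)$ becomes a corollary.
2. **The resolution has one kind of variable.** Each degree is treated once, with no choices and no inductive hypothesis on homology. It is a resolution for degree reasons, and functoriality is a relabelling of variables.
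3. **There is no second free construction.** The same recursion gives both factorizations and the description of the cofibrations.

The individual devices have precedents. Adjoining variables is due to Tate [Tat]. Variables indexed by pairs $(z,b)$ occur in [Hin] and [BPP], and recursion (2) below is the algebra version of Garner's replacement of chain complexes [Gar, §2]. Polynomial paths come from Sullivan's theory; see [BG]. Obtaining the second factorization from the first through a path space goes back to Quillen [Qui, II.4]. The pullback argument in §4 is dual to one usually credited to Joyal. We prove everything we use from these sources.

## 2. Notation

Limits and filtered colimits in $\mathsf A$ are computed degreewise. The initial object is $\mathcal O$, and the binary coproduct is $\otimes_{\mathcal O}$. The coequalizer of $u,v$ is the quotient by the ideal generated by the elements $u(a)-v(a)$; this ideal is stable under $d$ and under vector fields. So $\mathsf A$ is complete and cocomplete.

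For a set $E$ of variables of non-negative degrees, put
$$A[E]=A\otimes_{\mathcal O}\operatorname{Sym}_{\mathcal O}V,\qquad V=\bigoplus_{e\in E}\mathcal De .$$
Here $\operatorname{Sym}$ is the graded symmetric algebra, and vector fields act by the Leibniz rule. We use three elementary properties.

**(F1)** A map of graded $\mathcal D$-algebras $\varphi\colon A[E]\to B$ is freely and uniquely specified by such a map on $A$ and a degree-preserving function on $E$. If both sides have differentials, it suffices to check $\varphi d=d\varphi$ on $A$ and $E$, because the elements satisfying this equation form a $\mathcal D$-subalgebra.

**(F2)** Let $E_{<n}$ be the set of variables of degree less than $n$. Then $A[E]$ and $A[E_{<n}]$ agree in degrees less than $n$, since there are no negative degrees.

**(F3)** Given cycles $z_e\in A_{|e|-1}$, there is a unique differential on $A[E]$ that extends that of $A$ and satisfies $de=z_e$. Indeed, extend $e\mapsto z_e$ to $V$ by $\mathcal D$-linearity, and then to $A[E]$ by the Leibniz rule. The derivations $d^2$ and $[\theta,d]$, for $\theta$ a vector field, vanish on $A$ and $V$, hence everywhere.

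A *relative Sullivan algebra* is an inclusion of algebras $A\to(A[E],d)$ for which $E$ has a well-ordering with $de\in A[\{e':e'<e\}]$ for all $e$. The ordering condition is automatic. Well-order the variables of each degree, put lower degrees first, and apply (F2).

For $n\ge0$, let $\mathbb S(n)=\mathcal O[y]$ with $|y|=n$ and $dy=0$. Put $\mathbb S(-1)=\mathcal O$. Let $\mathbb D(n)=\mathbb S(n-1)[x]$ with $|x|=n$ and $dx=y$, or $dx=0$ if $n=0$. These are the free algebras on the sphere and disc complexes of $\mathcal D$-modules. Writing $Z_nB$ for the cycles of degree $n$, we have by (F1)
$$\operatorname{Hom}(\mathbb S(n),B)=Z_nB,\qquad \operatorname{Hom}(\mathbb D(n),B)=B_n. \tag{1}$$
The sets in the theorem are
$$I=\{\mathbb S(n-1)\to\mathbb D(n):n\ge0\},\qquad J=\{\mathcal O\to\mathbb D(n):n\ge1\}.$$

## 3. The recursion and the path space

Let $p\colon C\to B$ be a morphism. A *pair of degree $n\ge0$* for $p$ is an element
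$$(z,b)\in C_{n-1}\times B_n\quad\text{with}\quad dz=0,\quad pz=db,$$
where $C_{-1}=0$. A *filler* of this pair is an element $c\in C_n$ with $dc=z$ and $pc=b$.

**Lemma 1.** *A morphism $p$ is a trivial fibration if and only if every pair has a filler.*

*Proof.* Suppose that fillers exist. Filling $(0,b)$ lifts any cycle $b$ to a cycle, so $H(p)$ is surjective. If $z$ is a cycle with $pz=db$, filling $(z,b)$ shows that $z$ is a boundary, so $H(p)$ is injective. For arbitrary $b$, lift the cycle $db$ to a cycle $z$ and fill $(z,b)$. This shows that $p$ is surjective.

Conversely, let $p$ be a trivial fibration and $(z,b)$ a pair of degree $n$. Since $H(p)$ is injective, $z=dc$ for some $c$. Since $H(p)$ is surjective, the cycle $b-pc$ equals $pc'+db'$ for some cycle $c'$ and some $b'\in B_{n+1}$. Since $n+1>0$, we can write $b'=pc''$. Then $c+c'+dc''$ is a filler. ∎

**Lemma 2.** *Every relative Sullivan algebra $A\to A[E]$ is a cofibration.*

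*Proof.* Let $p\colon C\to B$ be a trivial fibration. Let $u\colon A\to C$ and $v\colon A[E]\to B$ satisfy $pu=v|_A$. By (F2), each $A[E_{<n}]$ is stable under $d$.

Starting from $u$, suppose that a lift $\ell$ has been defined on $A[E_{<n}]$. For a variable $e$ of degree $n$, we have $de\in A[E_{<n}]$, and $(\ell(de),v(e))$ is a pair for $p$. Let $\ell(e)$ be a filler. By (F1), this extends the lift to $A[E_{<n+1}]$. Take the union over $n$. ∎

**Lemma 3.** *Every $f\colon A\to B$ factors functorially as a relative Sullivan algebra $A\to T(f)$ followed by a trivial fibration $q\colon T(f)\to B$.*

*Proof.* Start with $T^{-1}=A$ and $q=f$. For $n\ge0$, use (F3) and (F1) to define
$$\begin{gathered}
T^n=T^{n-1}\big[\,x_{z,b}:(z,b)\text{ a pair of degree }n\text{ for }q|_{T^{n-1}}\,\big],\\
|x_{z,b}|=n,\qquad dx_{z,b}=z,\qquad q(x_{z,b})=b.
\end{gathered}\tag{2}$$
Put $T(f)=\bigcup_nT^n$. Then $A\to T(f)$ is a relative Sullivan algebra.

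If $(z,b)$ is a pair of degree $n$ for $q$, then $z\in T^{n-1}$ by (F2). So the variable $x_{z,b}$ exists and is a filler. By Lemma 1, $q$ is a trivial fibration.

For functoriality, take $f'\colon A'\to B'$ and morphisms $u\colon A\to A'$, $v\colon B\to B'$ with $f'u=vf$. Define $w\colon T(f)\to T(f')$ recursively by
$$w|_A=u,\qquad w(x_{z,b})=x_{wz,\,vb}. \tag{3}$$
If $w$ is a morphism between the stages $n-1$ and satisfies $q'w=vq$, then $(wz,vb)$ is a pair, so (3) makes sense at stage $n$. The identities $dw=wd$ and $q'w=vq$ hold on the new variables by (2), hence on $T^n$ by (F1). Formula (3) respects identities and composition. ∎

The next lemma is the only place where the argument uses characteristic zero.

**Lemma 4.** *Every $f\colon A\to B$ factors functorially as a weak equivalence $s\colon A\to P$ followed by a fibration $\pi\colon P\to B$.*

*Proof.* Let $\Omega=\mathbb Q[t]\oplus\mathbb Q[t]\,dt$ be the polynomial forms on the line, with $|t|=0$ and $|dt|=-1$. Let $\mathrm{ev}_0,\mathrm{ev}_1\colon\Omega\to\mathbb Q$ be evaluation at $0$ and $1$. The complex $N=\ker\mathrm{ev}_0$ has the basis
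$$t^k,\qquad d(t^k)=kt^{k-1}dt\qquad(k\ge1),$$
so it is contractible. Hence so is $B\otimes_{\mathbb Q}N$.

Let $\mathcal D$ act on $B\otimes_{\mathbb Q}\Omega$ through $B$, and put
$$\widetilde P=\{(a,\beta)\in A\times(B\otimes_{\mathbb Q}\Omega): f(a)=\mathrm{ev}_0\beta\},$$
$$s(a)=(a,f(a)\otimes1),\qquad \pi(a,\beta)=\mathrm{ev}_1\beta .$$
Then $\pi s=f$. As a complex, $\widetilde P=s(A)\oplus(B\otimes_{\mathbb Q}N)$, so $s$ is a quasi-isomorphism.

The object $\widetilde P$ is an algebra except that it has a component in degree $-1$. Let
$$P=Z_0\widetilde P\oplus\widetilde P_1\oplus\widetilde P_2\oplus\cdots .$$
This is closed under products, $d$ and $\mathcal D$. It contains $s(A)$ and has the same homology as $\widetilde P$ in non-negative degrees. So $s\colon A\to P$ is a weak equivalence in $\mathsf A$.

If $b\in B$ has positive degree, then $(0,b\otimes t)$ lies in $P$ and maps to $b$. So $\pi\colon P\to B$ is a fibration. All the formulas are functorial in $f$. ∎

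## 4. Proof of the theorem

**Formal axioms.** We have seen that $\mathsf A$ is complete and cocomplete. Quasi-isomorphisms satisfy two-out-of-three. The three classes are closed under retracts, since isomorphisms, surjections and lifting properties are. Cofibrations lift against trivial fibrations by definition.

**Factorizations.** By Lemmas 2 and 3, $A\to T(f)\to B$ is a cofibration followed by a trivial fibration.

For the other factorization, write $f=\pi s$ as in Lemma 4 and apply Lemma 3 to $s$:
$$A\longrightarrow T(s)\longrightarrow P\xrightarrow{\ \pi\ }B .$$
The first map is a relative Sullivan algebra, hence a cofibration. It is a weak equivalence by two-out-of-three. The map $T(s)\to B$ is a composite of fibrations, hence a fibration. Both factorizations are functorial.

**The remaining lifting axiom.** Let $i\colon A\to A'$ be a trivial cofibration and $p\colon C\to B$ a fibration. Let $u\colon A\to C$ and $v\colon A'\to B$ satisfy $pu=vi$. Apply Lemma 4 to the morphism $(i,u)$:
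$$A\xrightarrow{\ s\ }P\xrightarrow{\ (r,g)\ }A'\times_BC .$$
The projection $A'\times_BC\to A'$ is a fibration because $p$ is. Hence $r$ is a fibration. It is also a weak equivalence, since $rs=i$.

As $i$ is a cofibration, there is $\sigma\colon A'\to P$ with $\sigma i=s$ and $r\sigma=\mathrm{id}$. Then $g\sigma$ is the required lift:
$$g\sigma i=gs=u,\qquad pg\sigma=vr\sigma=v.$$
So $\mathsf A$ is a model category.

**Finite generation.** By (1), the right lifting property against $J$ means surjectivity in positive degrees. The right lifting property against $I$ means that every pair has a filler, which characterizes trivial fibrations by Lemma 1. The functors in (1) commute with filtered colimits, so all sources and targets in $I$ and $J$ are finite. This proves (a).

**Cofibrations.** Retracts of relative Sullivan algebras are cofibrations by Lemma 2. Conversely, let $f\colon A\to B$ be a cofibration, and write $f=qj$ as in Lemma 3. Lifting $f$ against $q$ gives $\sigma\colon B\to T(f)$ with $\sigma f=j$ and $q\sigma=\mathrm{id}$. So $f$ is a retract of $j$. This proves (b).

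**Cofibrant replacement.** The category $A\downarrow\mathsf A$ inherits the model structure, with the three classes detected in $\mathsf A$. Its initial object is $A$. Therefore $T(f)\to B$ is a functorial cofibrant replacement in it. This completes (c). ∎

Taking $A=\mathcal O$ gives a cofibrant replacement functor on $\mathsf A$. Now take $A$ concentrated in degree zero, for example a jet algebra, and let $f\colon A\to A/\mathfrak a$ be the quotient by a $\mathcal D$-stable ideal. Then $T(f)$ is a relative Sullivan algebra over $A$ whose homology is $A/\mathfrak a$, concentrated in degree zero. This is a functorial Koszul–Tate resolution in the sense of [BPP, §10].

## 5. The original factorizations

We now recover the two particular factorizations of $f\colon A\to B$ given in [BPP, §9].

**Trivial cofibration followed by a fibration.** Let
$$U=A[\,x_b,dx_b: b\in B_n,\ n>0\,]$$
be the coproduct of $A$ with one copy of $\mathbb D(n)$ for each such $b$. The inclusion $i\colon A\to U$ is what [BPP] call a split relative Sullivan algebra. Extending $f$ by $x_b\mapsto b$ gives a fibration $U\to B$. The construction is functorial through $x_b\mapsto x_{vb}$.

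By (1), a morphism out of $U$ consists of a morphism out of $A$ and arbitrary images, of the correct degrees, for the $x_b$. These degrees are positive, so $i$ lifts against every fibration. In particular, $i$ is a cofibration.

Write $i=\pi s$ as in Lemma 4. Lifting $i$ against $\pi$ makes $i$ a retract of $s$, so $i$ is a weak equivalence. This argument applies to any family of pairs $x,dx$, and so it also proves $(\ast)$.

**Cofibration followed by a trivial fibration.** Form $R^0$ from $U$ by adjoining, for each homogeneous cycle $b$ of $B$, a cycle $y_b$ that maps to $b$. For $k\ge1$, form $R^k$ from $R^{k-1}$ by adjoining a filler $x^k_{z,b}$ for every pair of positive degree for $R^{k-1}\to B$. Put $R=\bigcup_kR^k$. Then $A\to R$ is a relative Sullivan algebra, hence a cofibration.

A pair $(0,b)$ of degree zero for $R\to B$ is filled by $y_b$. A pair $(z,b)$ of positive degree has $z\in R^{k-1}$ for some $k$, and is filled by $x^k_{z,b}$. By Lemma 1, $R\to B$ is a trivial fibration. Functoriality follows as in Lemma 3, by induction on $k$, from
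$$x_b\mapsto x_{vb},\qquad y_b\mapsto y_{vb},\qquad x^k_{z,b}\mapsto x^k_{wz,\,vb}.$$

Our resolution $T(f)$ is naturally a subalgebra of $R$. Inductively, embed $T^n$ in $R^n$ by sending $x_{0,b}$ to $y_b$ in degree zero, and $x_{z,b}$ to $x^n_{z,b}$ in degree $n>0$. Lemma 3 shows that all the other variables of $R$ can be discarded.

**Remark.** In §§2–5 we used only that $\mathcal O$ is a $\mathbb Q$-algebra and that $\mathcal D$-modules are $\mathcal O$-modules with a flat connection. The same proof therefore works for any commutative $\mathbb Q$-algebra $\mathcal O$ and any Lie–Rinehart algebra $L$ over it. One takes $\mathcal D$ to be the enveloping algebra and lets $L$ play the role of the vector fields. No smoothness, finiteness or flatness assumption is needed. This covers $\mathcal O=C^\infty(M)$ with its smooth vector fields, and ordinary commutative dg algebras when $L=0$.

## References

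[BG] A. K. Bousfield and V. K. A. M. Gugenheim, *On PL de Rham theory and rational homotopy type*, Mem. Amer. Math. Soc. 179 (1976).

[BPP] G. di Brino, D. Pištalo and N. Poncin, *Koszul–Tate resolutions as cofibrant replacements of algebras over differential operators*, arXiv:1801.03770. See also the earlier preprints arXiv:1505.07720 and arXiv:1505.07964.

[Gar] R. Garner, *Homomorphisms of higher categories*, Adv. Math. 224 (2010); arXiv:0810.4450.

[Hin] V. Hinich, *Homological algebra of homotopy algebras*, Comm. Algebra 25 (1997); arXiv:q-alg/9702015.

[Hov] M. Hovey, *Model Categories*, Math. Surveys Monogr. 63, Amer. Math. Soc., 1999.

[HTT] R. Hotta, K. Takeuchi and T. Tanisaki, *D-Modules, Perverse Sheaves, and Representation Theory*, Progr. Math. 236, Birkhäuser, 2008.

[LM] E. Lepri and M. Manetti, *On deformations of diagrams of commutative algebras*, arXiv:1902.10436.

[Lur] J. Lurie, *Higher Algebra*, 2017.

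[Qui] D. Quillen, *Homotopical Algebra*, Lecture Notes in Math. 43, Springer, 1967.

[Tat] J. Tate, *Homology of Noetherian rings and local rings*, Illinois J. Math. 1 (1957), 14–27.
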